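# The Secrecy Capacity under Half-Duplex Active Eavesdropping: An Incremental Randomization Scheme

Claude

*Autonomous unpublished manuscript*

*Abstract*—We determine the secrecy capacity of a fast Rayleigh fading channel attacked by a half-duplex adversary, who either listens or jams at each channel use, when the receiver has a public feedback link of vanishing rate. The capacity equals the minimax rate, which presumes that the adversary's strategy is known in advance and which served as an upper bound for the block-Markov Wyner scheme of Amariucai and Wei. No shared key is needed, and the adversary may use any jamming waveform and react to everything she has overheard. A total of $b$ feedback bits comes within $O(1/b)$ of a positive capacity, and no fixed number of bits attains it. For general fading, and for a receiver who is not told when he is jammed, we prove a single-letter capacity formula whenever the adversary's reaction time tends to infinity, however slowly.

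## I. Introduction

The wiretap codes of [3], [4] are designed for one known pair of channels. A half-duplex active eavesdropper (Eve) controls that pair. By listening more often she improves her own channel, and by jamming more often she degrades the channel from the transmitter (Alice) to the receiver (Bob).

Amariucai and Wei studied this adversary in fast fading. In [2] they computed the *minimax* rate, which is achievable if Eve's listening probability is known beforehand. In [1] they treated the conservative scenario, where it is not, and proposed the block-Markov Wyner (BMW) scheme, which uses low-rate public feedback. Its rate stays below the minimax rate, and the capacity was left undetermined.

Later work has addressed neighboring models. For block fading with one feedback bit per block, [5] gives upper and lower bounds. For discrete arbitrarily varying wiretap channels, [6] finds the capacity with common randomness when the type of the state sequence is prescribed. The closest result is due to Tahmasbi, Bloch and Yener [7], who achieve the rate that would be possible with hindsight about the adversary's actions. They assume finite input, output and state alphabets, a shared secret of vanishing rate, and a monitoring signal that reaches Alice at every channel use. They also explicitly exclude an adversary whose actions depend on her observations. None of these four restrictions is needed here.

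In our model, at each time $i\le N$ Eve selects an action $S_i\in\mathcal S=\{\mathrm{Ex}\}\cup\mathbb C$. The action Ex means that she listens, and it counts as $0$ in arithmetic. A complex action is a jamming symbol. With $T_i=\mathbf 1\{S_i=\mathrm{Ex}\}$, the channel outputs are

$$Y_i'=H_iX_i+S_i+W_i,\qquad Z_i=\begin{cases}(G_i,\;G_iX_i+W_i')&\text{if }T_i=1,\\ \text{an erasure}&\text{if }T_i=0.\end{cases}\tag{1}$$

We make the following assumptions.

i) The sequences $H_i,G_i,W_i,W_i'$ are i.i.d. and mutually independent. The noises are $\mathcal{CN}(0,1)$, the gains have finite second moments, and $H$ is not constant.

ii) An *informed* Bob observes $Y_i=(H_i,Y_i',T_i)$. An *uninformed* Bob observes only $Y_i=(H_i,Y_i')$.

iii) After any channel use, Bob may send feedback, which Alice and Eve receive without error. A protocol *uses $b$ bits* if the whole transcript $F$, including its timing, has at most $2^b$ possible values.

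iv) Alice's input depends on the message, her private randomness and the past feedback. It always satisfies $\sum_i|X_i|^2\le N\mathcal P$, where $\mathcal P>0$. Alice and Bob share no randomness.

v) Eve knows the protocol and has a *reaction time* $\Delta\ge1$. That is, $S_i$ is any function of her private randomness, the past feedback and $Z_1,\dots,Z_{i-\Delta}$, such that always $\sum_i|S_i|^2\le N\mathcal J$. For $\Delta=1$ she is fully adaptive.

The setting of [1] has Rayleigh fading, an informed Bob, and an Eve who alternates ergodically between listening and Gaussian jamming.

Our contributions are these:

- We find the secrecy capacity of that setting in closed form for all parameter values, and show that it is unchanged when Eve is fully adaptive and jams arbitrarily.
- We show that an unbounded number of feedback bits is both necessary and sufficient to attain it.
- We extend the result to general fading and to an uninformed Bob, for any unbounded reaction time.

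Several ingredients come from earlier work. Spreading the dummy message over several rounds was proposed for secure HARQ in [8]. Doubly exponential concentration in soft covering is used in [6], [9]. Resolving a decoding list by a short hash is as in [10]. Our converse is in the spirit of the change-of-measure arguments of [11], [12].

## II. The Conservative Scenario and Its Secrecy Capacity

Logarithms are natural. A rate $R$ is *achievable* if there are protocols with at least $e^{NR}$ messages for which two quantities tend to zero, uniformly over Eve's strategies. The first is the maximal probability of decoding error. The second is the largest total variation distance between the laws of Eve's view under two different messages. Her view includes $F$. This criterion implies the equivocation criterion of [1].

Let $C_s(\Delta)$ be the supremum of the rates achievable with $o(N)$ feedback bits. Let $C_s(\Delta,b)$ be the supremum with a fixed number $b$ of bits. Define

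$$C_M(J)=\mathbf E\log\Big(1+\frac{|H|^2\mathcal P}{1+J}\Big),\qquad C_E=\mathbf E\log(1+|G|^2\mathcal P),$$

$$R(q)=qC_M(0)+(1-q)\,C_M\Big(\frac{\mathcal J}{1-q}\Big)-qC_E,\tag{2}$$

with $R(1)=C_M(0)-C_E$. The minimax rate is $C^*=[\min_{0\le q\le1}R(q)]^+$.

*Theorem 1:* Let Bob be informed, and let one of $|H|,|G|$ stochastically dominate the other. This always holds for Rayleigh fading, where $|H|^2$ and $|G|^2$ are exponential with parameters $\lambda_M$ and $\lambda_W$. Then for every $\Delta\ge1$:

(1) $C_s(\Delta)=C^*$.

(2) $C_s(\Delta,b)\ge C^*-2C_E/(b+1)$ for every $b$.

(3) For Rayleigh fading with $\lambda_W>\lambda_M$ and $\mathcal J>0$, we have $C_s(\Delta,b)<C^*$ for every $b$.

The minimization in $C^*$ can be carried out explicitly. Suppose that $0<C_E<C_M(0)$ and $\mathcal J>0$. Then

$$R'(q)=\vartheta\Big(\frac{\mathcal J}{1-q}\Big)-C_E,\qquad \vartheta(J)=C_M(0)-C_M(J)+JC_M'(J).\tag{3}$$

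Since $C_M$ is strictly convex and decreases to $0$, the function $\vartheta$ increases strictly from $0$ to $C_M(0)$. Let $J^*$ solve $\vartheta(J^*)=C_E$. The minimizer is $q^*=[1-\mathcal J/J^*]^+<1$, and

$$C^*=\begin{cases}\big(1-\frac{\mathcal J}{J^*}\big)\big(C_M(0)-C_E\big)+\frac{\mathcal J}{J^*}\,C_M(J^*)&\text{if }\mathcal J<J^*,\\[2pt] C_M(\mathcal J)&\text{if }\mathcal J\ge J^*.\end{cases}\tag{4}$$

For the general model, let $\mathcal A$ be the set of probability laws $\mu$ on $\mathcal S$ with $\int|s|^2d\mu\le\mathcal J$. We treat Ex as an isolated point, so $\mathcal A$ is convex and weakly compact. Write $q(\mu)=\mu(\{\mathrm{Ex}\})$.

A *design* $\pi$ is a law of $(U,V,X)$ with $U,V$ finite-valued and $\mathbf E|X|^2\le\mathcal P$. In single-letter expressions, $Z$ denotes the unerased pair $(G,GX+W')$, and $I_\mu$ is computed with $S\sim\mu$ independent of $(U,V,X)$. Put

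$$\Phi(\pi,\mu)=I_\mu(V;Y|U)-q(\mu)\,I(V;Z|U),$$

$$\underline C=\sup_{\pi:\,U\text{ constant}}\ \inf_{\mu\in\mathcal A}\Phi(\pi,\mu),\qquad \overline C=\inf_{\mu\in\mathcal A}\ \sup_\pi\Phi(\pi,\mu).$$

*Theorem 2:* Let the fading be arbitrary, and let Bob be informed or uninformed.

(1) For every $\Delta$ and $b$, we have $\underline C\le C_s(\Delta)\le\overline C$ and $C_s(\Delta,b)\ge\underline C-2C_E/(b+1)$.

(2) $\lim_{\Delta\to\infty}C_s(\Delta)=\overline C$. The secrecy capacity is exactly $\overline C$ if the reaction time tends to infinity with $N$, and in particular if Eve's actions do not depend on her channel observations.

We add three remarks.

(1) With any number of encoding levels, the BMW rate of [1, Theorem 5] is at most half the rate of the first level, hence at most $C_M(\mathcal J)/2$. For $\mathcal J\ge J^*$, the capacity (4) is therefore at least twice that rate. In this range, secrecy costs nothing compared with reliable transmission against the jammer.

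(2) The upper bound in Theorem 1 needs only memoryless Gaussian jamming and the equivocation criterion. Hence $C^*$ is also the capacity under the assumptions of [1], with feedback of vanishing rate.

(3) Revealing $T$ to Bob raises $I_\mu(V;Y|U)$ by at most $\log2$. We shall show that $\underline C=\overline C=C^*$ in the setting of Theorem 1. So with the same fading, an uninformed Bob facing a fully adaptive Eve has capacity between $C^*-\log2$ and $C^*$.

## III. The Incremental Randomization Scheme

### A. The idea

A Wyner code fixes its amount of dummy randomness before transmission. We let that amount grow. Bob counts how long Eve has listened, and asks for one more dummy index whenever she gets close to exhausting those in use. The randomness thus stays just ahead of what Eve has learned. Bob decodes once, at the end, and pays only for the indices that were requested. No key is generated.

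The main difficulty is that Eve knows the code and adapts to it, and her strategies are too many for a union bound. We shall instead approximate likelihood ratios that do not depend on her strategy.

### B. A metric and a counter

A *metric* for a design is a bounded measurable function $d(u,v,y)$ with $\sum_vP(v|u)e^{d(u,v,y)}\le1$ for all $u,y$. Write

$$a(s)=\mathbf E[d(U,V,Y)\mid S=s],\qquad I_E=I(V;Z|U)\le C_E.$$

The function $a$ is bounded, and it is continuous because of the Gaussian noise. The next two lemmas are proved in Appendix A.

*Lemma 3:* If $R<\overline C$, there are a design with $X$ bounded and $\mathbf E|X|^2<\mathcal P$, and a metric, such that

$$\int a\,d\mu-q(\mu)I_E\ge R\qquad\text{for all }\mu\in\mathcal A.\tag{5}$$

If $R<\underline C$, then $U$ can be taken constant.

*Lemma 4:* For such a design and metric, and for any $\eta>0$, there are a bounded function $\phi(y)$ and a function $\psi:\mathcal S\to[0,1]$ with $\psi(\mathrm{Ex})=1$ such that, for all $s\in\mathcal S$ and $\mu\in\mathcal A$,

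$$\big|\mathbf E[\phi(Y)\mid S=s]-\psi(s)\big|\le\eta,\qquad \int(a-I_E\psi)\,d\mu\ge R-\eta.\tag{6}$$

For an informed Bob, $\phi$ and $\psi$ are simply the indicator of listening.

### C. Detailed description

Fix the objects of Lemmas 3 and 4, and let $\mathcal U$ be the alphabet of $U$. Fix also $B=b+1$, a rate $R_s>0$ and a constant $\delta>0$. Let $n$ be the largest multiple of $B\Delta$ with $n+n^{4/5}\le N$. The first $n$ channel uses form $B$ *frames* of length $\ell=n/B$. The remaining ones form a *closing phase*.

*Messages.* Let $\mathbb F$ be the field with $2^{\lceil4\log_2n\rceil}$ elements, and let $r=\lceil NR_s/\log|\mathbb F|\rceil$. A message is a vector $m\in\mathbb F^r$. Alice appends a uniform $m_0\in\mathbb F$ and obtains $\bar m=(m_0,m)\in\bar{\mathcal M}=\mathbb F^{r+1}$.

*Time sharing.* Alice privately draws a sequence $\mathbf u=(u_1,\dots,u_n)$. It is constant on consecutive segments of length $\Delta$, and the segment values are i.i.d. with law $P_U$.

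*Feedback.* After frame $t$, Bob adds $2\eta$ to the average of $\phi(Y_i)$ over that frame. He clips the result to $[0,1]$ and calls it $\hat q_t$. Define

$$k_t=1+\lceil\hat q_1+\dots+\hat q_{t-1}\rceil.\tag{7}$$

Then $k_1=1$ and $k_{t+1}-k_t\in\{0,1\}$. For each $t<B$, Bob feeds back the bit $k_{t+1}-k_t$. These $b$ bits form $F$.

*Codebook.* Let $L=\lceil e^{\ell(I_E+2\delta)}\rceil$. For each $\mathbf u$, each $\bar m$, each $k\le B$ and each $(l_1,\dots,l_k)\in\{1,\dots,L\}^k$, draw independently a sequence $\mathbf v(\mathbf u,\bar m,l_1,\dots,l_k)$ with law $\prod_iP(v_i|u_i)$. We call $k$ its *depth*. One realization of the codebook will be fixed and made public.

*Encoding.* Alice draws independent uniform dummy indices $l_1,\dots,l_B$. During frame $t$ she takes $v_i$ from $\mathbf v(\mathbf u,\bar m,l_1,\dots,l_{k_t})$ and transmits $X_i\sim P(\cdot|u_i,v_i)$. If a symbol would take her energy above $n\mathcal P$, she stays silent until the closing phase. The *codeword* is the resulting sequence $(v_1,\dots,v_n)$.

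*Closing phase.* Alice draws a uniform $\alpha\in\mathbb F$ and sends $\alpha$ together with the tag $\sum_{j=0}^rm_j\alpha^j$. Each of these $O(\log n)$ bits is sent as $\pm\sqrt{\mathcal P}$, repeated $\lceil n^{3/4}\rceil$ times.

*Decoding.* Bob lists every $\bar m$ for which some $\mathbf u$ and some $l_1,\dots,l_{k_B}$ give a codeword with

$$\sum_{i\le n}d(u_i,v_i,Y_i)\ \ge\ \log|\bar{\mathcal M}|+\frac n\Delta\log|\mathcal U|+k_B\log L+n\delta.\tag{8}$$

He outputs the entry of the list that matches the tag, if it is unique.

### D. Reliability and secrecy

*Proposition 5:* Suppose that (5) holds. Against reaction time at least $\Delta$, the scheme achieves every rate

$$R_s<R-\frac{2C_E}{b+1}-\frac{\log|\mathcal U|}{\Delta},\tag{9}$$

provided that $\eta$ and $\delta$ are small enough.

*Proof:* By conditioning on Eve's randomness, we may assume that she is deterministic. All estimates below are uniform over her strategies. We ignore Alice's energy cutoff, which is not triggered on the event $\mathcal G$ defined next.

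Let $\lambda(u,v,z)=P(v|u,z)/P(v|u)$. This is the density of $Z$ given $(u,v)$ with respect to the law of $Z$ given $u$, and $\sum_vP(v|u)\lambda(u,v,z)=1$. Put

$$\Lambda_t=\prod_{i\le t\ell:\ T_i=1}\lambda(u_i,v_i,Z_i).$$

Let $\mathcal G$ be the event that the following three conditions hold:

- $\sum_{i\le n}|X_i|^2\le n\mathcal P$;
- the transmitted codeword satisfies (8);
- $\Lambda_t\le L^{k_t}e^{-\ell\delta}$ for every $t\le B$.

**Step 1: an ideal experiment.** In the ideal experiment Alice ignores the codebook and draws each $v_i$ afresh from $P(\cdot|u_i)$. Bob and Eve behave as before. This experiment does not depend on $\bar m$. We show that $\Pr_{\rm id}(\mathcal G)\to1$.

All of Eve's actions in a segment are determined before the segment starts. Given that past, each triple $(u_i,v_i,X_i)$ in the segment has law $\pi$. The quantities

$$|X_i|^2,\qquad d(u_i,v_i,Y_i),\qquad \phi(Y_i),\qquad T_i\log\lambda(u_i,v_i,Z_i)$$

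therefore have conditional means $\mathbf E|X|^2$, $a(S_i)$, $\mathbf E[\phi(Y)|S=S_i]$ and $T_iI_E$. Their conditional second moments are bounded, the last one because $V$ is finite. The centered segment sums are martingale differences. By Chebyshev's inequality, with probability tending to one, every frame sum is within $n^{2/3}$ of the sum of its conditional means. Assume this from now on. The energy condition then holds.

Let $\bar\psi_t$ be the average of $\psi(S_i)$ over frame $t$. By (6), $\bar\psi_t\le\hat q_t\le\bar\psi_t+4\eta$. Since $T_i\le\psi(S_i)$, definition (7) gives

$$\sum_{i\le t\ell}T_i\le\ell k_t,\qquad \ell k_B\le2\ell+4\eta n+\sum_{i\le n}\psi(S_i).\tag{10}$$

The first inequality yields $\log\Lambda_t\le\ell k_tI_E+\ell\delta\le k_t\log L-\ell\delta$.

The empirical law of $S_1,\dots,S_n$, padded with $N-n$ copies of Ex, belongs to $\mathcal A$. So (6), the second inequality of (10) and $k_B\le B$ yield

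$$\sum_{i\le n}d(u_i,v_i,Y_i)-k_B\log L\ \ge\ n\Big(R-\frac{2C_E}B-\eta-4\eta C_E-2\delta\Big)-o(n).$$

Since $\log|\bar{\mathcal M}|=nR_s+o(n)$, condition (9) implies (8) for small $\eta$ and $\delta$.

**Step 2: separating the code from the strategy.** Fix $\mathbf u$ and a feedback string $f$. Let

$$\omega=(T_i,\ Z_i,\ H_i,\ S_i+W_i)_{i\le n}.$$

Bob's observations are functions of $(X^n,\omega)$, and Eve's view of the frames is a function of $(F,\omega)$.

Consider the open-loop system in which Alice and Eve act as if the feedback were $f$. It coincides with the true system on the event that Bob's rule produces $f$. Let $Q_f$ be the law of $\omega$ in the ideal open-loop system. Factoring the joint law one channel use at a time gives two facts about a fixed codeword $\mathbf v$.

- The law of $\omega$ is $\Lambda_B(\mathbf v,\omega)\,Q_f(d\omega)$.
- Given $\omega$, the $X_i$ are independent. Their laws are $P(\cdot|u_i,v_i,Z_i)$ if $T_i=1$ and $P(\cdot|u_i,v_i)$ otherwise.

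Consequently the function

$$\Xi(\mathbf v,\omega)=\Lambda_B(\mathbf v,\omega)\,\Pr\{\text{Bob's rule produces }f\text{ and }\mathcal G\text{ holds}\mid\mathbf v,\omega\}$$

does not depend on Eve's strategy.

Let $\Xi_{\rm id}(\omega)\le1$ be its expectation over $\mathbf v\sim\prod_iP(\cdot|u_i)$. Let $\Xi_{\bar m}(\omega)$ be its average over the $L^{k_B}$ codewords of $\bar m$ determined by $\mathbf u$ and $f$. Given $\mathbf u$, we have

$$\begin{aligned}\Pr\nolimits_{\rm id}\{F=f,\ \mathcal G,\ d\omega\}&=\Xi_{\rm id}(\omega)\,Q_f(d\omega),\\ \Pr\nolimits_{\bar m}\{F=f,\ \mathcal G,\ d\omega\}&=\Xi_{\bar m}(\omega)\,Q_f(d\omega).\end{aligned}\tag{11}$$

Eve's strategy enters only through $Q_f$.

**Step 3: concentration, one depth at a time.** Fix $\mathbf u,f,\bar m,\omega$. We claim that, over the random codebook,

$$\Pr\{\Xi_{\bar m}(\omega)<\Xi_{\rm id}(\omega)-B/n\}\le B\exp\big(-e^{\ell\delta}/(2n^2)\big).\tag{12}$$

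For $k\le k_B$, let $t$ be the last frame with $k_t=k$. Let $\Xi^{(k)}$ be the expectation of $\Xi$ over fresh symbols $v_i$, $i>t\ell$. The corresponding factors of $\Lambda_B$ have mean one. Also, $\Xi$ vanishes unless $\Lambda_t\le L^ke^{-\ell\delta}$. Hence $0\le\Xi^{(k)}\le L^ke^{-\ell\delta}$.

Let $A_k$ be the average of $\Xi^{(k)}$ over $(l_1,\dots,l_k)$. Then $A_{k_B}=\Xi_{\bar m}(\omega)$, and we set $A_0=\Xi_{\rm id}(\omega)$. Given the sequences of depth less than $k$, the variable $A_k$ is a sum of independent terms in $[0,e^{-\ell\delta}]$, and its mean is $A_{k-1}$.

For independent nonnegative terms $\zeta_j$, the bound $e^{-x}\le1-x+x^2/2$ and Chernoff's method give

$$\Pr\Big\{\sum_j(\zeta_j-\mathbf E\zeta_j)\le-\theta\Big\}\le\exp\Big(-\frac{\theta^2}{2\sum_j\mathbf E\zeta_j^2}\Big).$$

Scale the terms of $A_k$ down, if necessary, so that their sum has mean $\min(A_{k-1},1)$. Then $\sum_j\mathbf E\zeta_j^2\le e^{-\ell\delta}$. So $A_k\ge\min(A_{k-1},1)-1/n$, except with probability $\exp(-e^{\ell\delta}/(2n^2))$. A union bound over $k$ proves (12).

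**Step 4: one codebook for all strategies.** By Markov's inequality, the event $\sum_{i\le n}|S_i+W_i|^2>n^2$ has $Q_f$-probability $O(1/n)$. On its complement, $Q_f$ is bounded above by a measure $\nu_{\mathbf u}$ that does not depend on Eve. Indeed, take counting measure for $T_i$, the law of $Z_i$ given $(T_i,u_i)$, the law of $H_i$, and Lebesgue measure for $S_i+W_i$. This works because the Gaussian density is less than one. Restricted to the ball, $\nu_{\mathbf u}$ has total mass $e^{O(n\log n)}$.

There are $e^{O(n)}$ triples $(\mathbf u,f,\bar m)$. By Fubini's theorem, the exceptional sets of $\omega$ in (12) have expected $\nu_{\mathbf u}$-measure $o(1)$, even when summed over all triples.

We treat the list size in the same way. Fix Bob's observation $y^n$, which determines $f$. By the definition of a metric, $\mathbf E\exp\sum_id(u_i,v_i,y_i)\le1$ for every random codeword. By (8), each $\bar m$ is therefore listed with probability at most $e^{-n\delta}/|\bar{\mathcal M}|$, independently of the others. So the list has $n$ or more entries with probability at most $e^{-\delta n^2}$.

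For any codebook and strategy, $\sum_{i\le n}|Y_i'|^2\le n^2$ with probability $1-O(1/n)$. On this ball, the law of $Y^n$ is bounded above by a fixed measure of mass $e^{O(n\log n)}$, constructed as before. Under that measure, the set of $y^n$ with a long list has expected mass $o(1)$.

Fix a codebook for which all these exceptional sets have total measure $o(1)$. Now sum (11) over the $2^b$ strings $f$ and average over $\mathbf u$. For every $\bar m$, every strategy, and every event $\mathcal E$ determined by $(F,\omega)$, we obtain

$$\Pr\nolimits_{\bar m}(\mathcal E\cap\mathcal G)\ \ge\ \Pr\nolimits_{\rm id}(\mathcal E\cap\mathcal G)-o(1).\tag{13}$$

With Step 1, this has two consequences. First, $\Pr_{\bar m}(\mathcal G)\to1$. Second, the law of $(F,\omega)$ under $\bar m$ is within $o(1)$ of its ideal law in total variation.

**Step 5: reliability.** With probability tending to one, the list contains $\bar m$ and has fewer than $n$ entries. It is independent of $\alpha$. Two distinct polynomials of degree at most $r$ agree at no more than $r$ points. So a wrong entry matches the tag with probability at most $nr/|\mathbb F|\to0$.

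It remains to deliver the closing bits. Since $H$ is not constant, there is a bounded complex function $\kappa$ with $\mathbf E\kappa(H)=0$ and $\mathbf E[\kappa(H)H]=1$. A suitable centered and rescaled indicator will do. Because $H_i$ is independent of $S_i$, the variable $\kappa(H_i)Y_i'$ has conditional mean $X_i$ and conditional variance $O(1+|S_i|^2)$.

Its sum over the repetitions of one bit thus has mean $\pm\lceil n^{3/4}\rceil\sqrt{\mathcal P}$ and variance $O(n)$, even if Eve spends all her energy there. The sign of the real part is wrong with probability $O(n^{-1/2})$. Hence all $O(\log n)$ bits are correct with probability tending to one.

**Step 6: secrecy.** Fix $m$. By (13), the tuple $(F,\omega,m_0,\alpha)$ is within $o(1)$ of a law in which $(F,\omega)$ is ideal and $m_0,\alpha$ are uniform and independent of it and of each other. Under that law the tag is uniform and independent of $(F,\omega,\alpha)$, whatever $m$ is. Eve's whole view is generated from $(F,\omega,\alpha,\text{tag})$ by a kernel that does not depend on $m$. Her views under any two messages are therefore within $o(1)$ of each other. ∎

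## IV. The Converse and the Proofs of the Theorems

Bob's channel and Eve's need not be degraded versions of one another, so we first show that feedback of vanishing rate can be removed from the analysis. The proof is in Appendix B.

*Lemma 6:* Run a sequence of protocols against i.i.d. actions with law $\mu\in\mathcal A$, with message $M$. Let $O^N$ be either $Y^N$ or $Z^N$. Let $\tilde O^N$ be the output of an independent copy of the same memoryless channel, fed with the same $X^N$. Let $F'$ be any random variable that has $e^{o(N)}$ possible values and determines $F$. Then

$$\sum_f\Pr\{F'=f\}\,\big|I(M;O^N|F'=f)-I(M;\tilde O^N|F'=f)\big|=o(N).$$

Define

$$\Gamma(\mu,q')=\sup_\pi\big[I_\mu(V;Y|U)-q'I(V;Z|U)\big].$$

*Proposition 7:* The following bounds hold for every $\Delta$.

(1) $C_s(\Delta)\le\Gamma(\mu,q(\mu))$ for every $\mu\in\mathcal A$.

(2) Let $K=2^b$, and let $\mu_0,\dots,\mu_K\in\mathcal A$ satisfy $q(\mu_0)\le\dots\le q(\mu_K)$. Then

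$$C_s(\Delta,b)\le\max_{0\le j<K}\Gamma(\mu_j,q(\mu_{j+1})).$$

*Proof:* We may assume $\int|s|^2d\mu<\mathcal J$ if $\mathcal J>0$. Otherwise, replace each jamming symbol by $0$ with a small probability $\theta$. This preserves $q(\mu)$, and by convexity of mutual information in the channel it raises $\Gamma$ by at most $\theta C_M(0)$.

The i.i.d. strategy then respects Eve's budget with probability tending to one. Reliability and secrecy must therefore hold against it. For a uniform message among $\lceil e^{NR}\rceil$, they give

$$H(M|Y^N,F)=o(N),\qquad I(M;Z^N,F)=o(N).\tag{14}$$

The first relation is Fano's inequality, since Bob's private randomness is independent of $M$ given $(Y^N,F)$. The second follows from the continuity of conditional entropy in total variation.

Next consider any $(M,X^N)$ that obeys the power constraint. Send $X^N$, without feedback, through Bob's channel under $\mu$ and through Eve's channel with listening probability $q'$. The telescoping identity of [4] gives

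$$I(M;\tilde Y^N)-I(M;\tilde Z^N)=\sum_i\big[I(M;\tilde Y_i|U_i)-I(M;\tilde Z_i|U_i)\big]\le N\Gamma(\mu,q'),\tag{15}$$

where $U_i=(\tilde Y^{i-1},\tilde Z_{i+1}^N)$. For the inequality, take $V=M$ and $U=(i,U_i)$ with $i$ uniform. Because $V$ is finite, both terms are limits over finite quantizations of $U$.

(1) By (14) and $H(F)=o(N)$,

$$NR\le I(M;Y^N|F)-I(M;Z^N|F)+o(N).$$

Apply Lemma 6 with $F'=F$, and then apply (15) conditionally on each value of $F$.

(2) Run the protocol $K+1$ times, against $\mu_0,\dots,\mu_K$. Use the same message and the same private randomness of Alice in all runs, and independent channels. Let $F'$ be the tuple of transcripts, and let $f$ be its most likely value. Its probability is at least the constant $K^{-K-1}$.

Two coordinates $j<j'$ of $f$ are equal. On the event $\{F'=f\}$, runs $j$ and $j'$ therefore have the same input $X^N$. Since this event has probability bounded below and $H(F')=O(1)$, (14) gives

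$$I(M;Y^N_{(j)}|F'=f)\ge NR-o(N),\qquad I(M;Z^N_{(j')}|F'=f)=o(N).$$

Lemma 6 and (15) give $R\le\Gamma(\mu_j,q(\mu_{j'}))+o(1)$. Finally, $\Gamma$ is nonincreasing in its second argument. ∎

*Proof of Theorem 2:* The upper bound is Proposition 7(1). For the lower bounds in part (1), use Lemma 3 with $U$ constant and apply Proposition 5. For part (2), fix $R<\overline C$ and its design from Lemma 3, and take $b$ and $\Delta$ large in (9). ∎

For Theorem 1, let $\mu_q$ listen with probability $q$ and otherwise send a $\mathcal{CN}(0,J_q)$ symbol, where $J_q=\mathcal J/(1-q)$. An informed Bob then sees a unit-noise channel with a known power gain $g_B$. This gain is $|H|^2$ with probability $q$ and $|H|^2/(1+J_q)$ otherwise. If Eve listens with probability $q'$, her gain $g_E$ is $|G|^2$ with probability $q'$ and $0$ otherwise. The following comparison is known; see [14].

*Lemma 8:* If $g_B$ stochastically dominates $g_E$, then $\Gamma(\mu_q,q')\le R(q)-(q'-q)C_E$. If $g_E$ stochastically dominates $g_B$, then $\Gamma(\mu_q,q')=0$.

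*Proof:* Let $\iota(g)=I(V;\sqrt gX+W|U)$. For $g\le h$, degradedness and the Gaussian wiretap bound of [13] give

$$0\le\iota(h)-\iota(g)\le I(X;\sqrt hX+W)-I(X;\sqrt gX+W)\le\log\frac{1+h\mathcal P}{1+g\mathcal P}.$$

Couple the two gains monotonically and take expectations. ∎

*Proof of Theorem 1:* If $|G|$ dominates $|H|$, then Lemma 8 with $q=q'=1$ gives $\overline C=0=C^*$. Assume now that $|H|$ dominates $|G|$. Lemma 8 with $q'=q$ gives $\overline C\le\min_qR(q)$.

For the reverse bound, take $X\sim\mathcal{CN}(0,\mathcal P)$. For a Gaussian input, Gaussian noise minimizes mutual information among independent additive noises with the same bound on the second moment [15]. Hence, for every $\mu\in\mathcal A$,

$$I_\mu(X;Y)-q(\mu)C_E\ge R(q(\mu))\ge C^*.$$

Let $V_k$ be refining finite quantizations of $X$ that generate its $\sigma$-field, so that $I_\mu(V_k;Y)\uparrow I_\mu(X;Y)$. By (16) in Appendix A, $I_\mu(V_k;Y)$ is lower semicontinuous in $\mu$. For $R<C^*$, the sets

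$$\{\mu:\ I_\mu(V_k;Y)-q(\mu)C_E>R\}$$

are thus open and increasing, and they cover the compact set $\mathcal A$. One of them is all of $\mathcal A$. As $I(V_k;Z)\le C_E$, we get $\underline C\ge R$. So $\underline C=\overline C=C^*$, and Theorem 2 gives parts (1) and (2).

For part (3), let $K=2^b$, take a small $\epsilon>0$, and define

$$q_0=q^*+\epsilon,\qquad q_{j+1}=q_j+\frac{R(q_j)-C^*+\epsilon}{C_E}\quad(0\le j<K).$$

By (3), $|R'|\le C_M(0)$. Hence $q_{j+1}-q^*\le c\,(q_j-q^*)$, with $c=1+(C_M(0)+1)/C_E$. So all the $q_j$ tend to $q^*<1$ as $\epsilon\to0$, and $q_{j+1}/q_j\le c$.

We claim that $g_B$ under $\mu_{q_j}$ dominates $g_E$ with $q'=q_{j+1}$. This means that for all $x\ge0$,

$$q_je^{-\lambda_Mx}+(1-q_j)e^{-\lambda_M(1+J_{q_j})x}\ \ge\ q_{j+1}e^{-\lambda_Wx}.$$

Let $x_0=\log(q_{j+1}/q_j)/(\lambda_W-\lambda_M)$. For $x\ge x_0$, the first term on the left suffices. For $x<x_0$, it suffices that $e^{-\lambda_M(1+J_{q_j})x_0}\ge q_{j+1}$, and this holds for small $\epsilon$:

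- If $q^*>0$, then $x_0\to0$ while $q_{j+1}\to q^*<1$.
- If $q^*=0$, then $x_0$ stays bounded while $q_{j+1}\to0$.

Lemma 8 now gives $\Gamma(\mu_{q_j},q_{j+1})\le C^*-\epsilon$ for every $j<K$. By Proposition 7(2), $C_s(\Delta,b)\le C^*-\epsilon$. ∎

## V. Conclusions

In the model of [1], not knowing Eve's strategy costs no secrecy rate. The minimax rate is the capacity, even against a fully adaptive Eve with an arbitrary waveform. It is attained with any number of feedback bits that tends to infinity.

Two questions remain open. For an uninformed Bob or for unordered fading, we have not shown that the bounds of Theorem 2 meet at a fixed finite reaction time. We also have not determined the exact order of the gap $C^*-C_s(\Delta,b)$ as $b$ grows. Like [1], our model relies on a feedback link that Eve cannot corrupt, and on her not knowing the current fading when she acts.

## Appendix A
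## Proofs of Lemmas 3 and 4

*Proof of Lemma 3:* For every design and every $\mu$,

$$I_\mu(V;Y|U)=\sup_d\int a\,d\mu,\tag{16}$$

where $d$ ranges over metrics. The inequality $\ge$ is Gibbs' inequality. For $\le$, take

$$d=\log\Big((1-\theta)\frac{P(v|u,y)}{P(v|u)}+\theta\Big).$$

This is a metric, and by concavity its mean is at least $(1-\theta)I_\mu(V;Y|U)$.

Given a design, replace $X$ by $0$ when $|X|$ is large, and also independently with a small probability. The law of $(U,V,X)$ changes little in total variation. Since $V$ is finite, $\Phi$ changes little, uniformly in $\mu$. So we may restrict attention to designs with $X$ bounded and $\mathbf E|X|^2<\mathcal P$.

Each pair $(\pi,d)$ defines a continuous affine function $\mathcal L(\mu)=\int a\,d\mu-q(\mu)I_E$ on $\mathcal A$. If $R<\overline C$, then by (16) every $\mu$ has a pair with $\mathcal L(\mu)>R$. By compactness, finitely many pairs $(\pi_j,d_j)$, $j\le p$, suffice for all $\mu$.

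The image of $\mathcal A$ under $(\mathcal L_j)_{j\le p}$ is compact and convex, and it misses $(-\infty,R]^p$. A separating hyperplane gives probability weights $\theta_j$ with $\sum_j\theta_j\mathcal L_j>R$ on $\mathcal A$. Draw $j$ with these weights, use $(\pi_j,d_j)$, and include $j$ in $U$. This proves (5).

If $R<\underline C$, all the $\pi_j$ can be taken equal to one design with constant $U$. We then use $\sum_j\theta_jd_j$, which is a metric by convexity of the exponential. ∎

*Proof of Lemma 4:* For an informed Bob, take $\phi=T$ and $\psi=\mathbf 1\{s=\mathrm{Ex}\}$.

For an uninformed Bob, we have $a(\mathrm{Ex})=a(0)$. Take $\psi(s)=e^{-|s|^2/\tau}$, with $\tau$ so small that $\psi(s)|a(s)-a(0)|\le\eta$ for all $s$. This is possible because $a$ is bounded and continuous.

Given $\mu\in\mathcal A$, change each action $s$ to Ex with probability $\psi(s)$. The new law $\mu'$ lies in $\mathcal A$. It satisfies $q(\mu')=\int\psi\,d\mu$ and $|\int a\,d\mu'-\int a\,d\mu|\le\eta$. Applying (5) to $\mu'$ gives the second part of (6).

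For the first part, write $e_z(y)=\exp(\mathrm i\operatorname{Re}(\bar zy))$. Let $\gamma$ be the Gaussian law on $\mathbb C$ with $\int e_z(s)\,\gamma(dz)=\psi(s)$, and let $\chi_h(z)=\mathbf E\,e_z(hX+W)$. Since $X$ is bounded, $\chi_h$ is real-analytic. As $\chi_h(0)=1$, its zero set is $\gamma$-null. So for some $c>0$, the set $\{(h,z):|\chi_h(z)|<c\}$ has $(P_H\times\gamma)$-measure at most $\eta$. Define

$$\phi(h,y')=\operatorname{Re}\int_{|\chi_h(z)|\ge c}\frac{e_z(y')}{\chi_h(z)}\,\gamma(dz).$$

Then $|\phi|\le1/c$. Since $\mathbf E[e_z(Y')\mid H=h,S=s]=\chi_h(z)e_z(s)$, the mean of $\phi$ given $S=s$ is within $\eta$ of $\psi(s)$. ∎

## Appendix B
## Proof of Lemma 6

Let $\mathsf W_x$ be the law of one output $O$ given the input $x$. Let $\xi$ consist of $M$ and Alice's private randomness, so that $X^N$ is a function $x^N(\xi,F')$.

Realize the channel through fading, noise and actions that are independent of $\xi$. On $\{F'=f\}$, the output equals the one that the fixed input $x^N(\xi,f)$ would produce. Hence

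$$\Pr\{O^N\in\cdot\,,\ F'=f\mid\xi\}\le\mathsf W^N(\cdot\,|x^N(\xi,f)).$$

Dividing by $\Pr\{F'=f|\xi\}$ and averaging, we get

$$\mathbf E\,D\big(P_{O^N|\xi,F'}\,\big\|\,\mathsf W^N(\cdot|X^N)\big)\le H(F'|\xi)=o(N).\tag{17}$$

*Quantization.* Let $Q$ be the output law in which the observed gain and mode have their true laws, and the received sample, if any, independently has density proportional to $(1+|y|^2)^{-2}$. For Bob,

$$D(\mathsf W_x\|Q)=\text{const}+2\,\mathbf E\log(1+|Hx+S+W|^2).$$

A similar formula holds for Eve. In both cases the divergence is continuous in $x$ and is $O(\log(2+|x|))$.

Let $[\cdot]$ run through refining finite quantizers that generate the output $\sigma$-field. The divergences $D([\mathsf W_x]\|[Q])$ are continuous in $x$ and increase to $D(\mathsf W_x\|Q)$. Fix $\epsilon>0$. Dini's theorem on a large disc, together with the logarithmic bound outside it, gives a quantizer with

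$$D(\mathsf W_x\|Q)-D([\mathsf W_x]\|[Q])\le\epsilon(1+|x|^2)\qquad\text{for all }x.\tag{18}$$

The left side of (18) is the mean under $\mathsf W_x$ of

$$\rho(x,o)=\log\frac{d\mathsf W_x(\cdot|[o])}{dQ(\cdot|[o])}(o).$$

We can now bound the information lost by quantizing:

$$\begin{aligned}I(M;O^N|[O]^N,F')&\le\mathbf E\,D\big(P_{O^N|[O]^N,\xi,F'}\,\big\|\,Q^N(\cdot|[O]^N)\big)\\&=\mathbf E\,D\big(P_{O^N|[O]^N,\xi,F'}\,\big\|\,\mathsf W^N(\cdot|X^N,[O]^N)\big)+\sum_i\mathbf E\rho(X_i,O_i)\\&\le o(N)+\epsilon N(1+\mathcal P).\end{aligned}\tag{19}$$

In the last step, the first term is bounded by (17) and the chain rule. The second is bounded by (18), because $O_i$ given $X_i$ has law $\mathsf W_{X_i}$ even in the presence of feedback. The bound (19) also holds for $\tilde O^N$, for which the first term is zero.

*Coupling.* Marton's inequality [11] states that a law $P$ and a product law $P^\circ$ on sequences of length $N$ over a finite alphabet have a coupling with expected Hamming distance at most $\sqrt{ND(P\|P^\circ)/2}$.

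Apply it to $[O]^N$ and $[\tilde O]^N$, conditionally on $(\xi,F')$. By (17), data processing and Jensen's inequality, the expected distance is $o(N)$. Fano's inequality then gives

$$H([O]^N\mid[\tilde O]^N,F')+H([\tilde O]^N\mid[O]^N,F')=o(N).$$

For each $f$, the sum of these two entropies conditioned on $F'=f$ bounds

$$\big|I(M;[O]^N|F'=f)-I(M;[\tilde O]^N|F'=f)\big|.$$

Combining this with (19), the sum in Lemma 6 is at most $2\epsilon N(1+\mathcal P)+o(N)$. Since $\epsilon$ is arbitrary, the lemma follows. ∎
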